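\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\su}{\mathsf u}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}

\title{Spectral Universality at the Optimal Scale\\ for Matrices with Non-Linear Correlated Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
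\maketitle

\begin{abstract}
We consider symmetric $n\times n$ matrices whose entries are functions of an iid random field with exponentially decaying dependence. Banna, Dabo and Merlev\`ede proved that the spectrum is within Hausdorff distance $n^{-1/6}$, up to logarithms, of the spectrum of the Gaussian matrix with the same covariance. We obtain the optimal exponent $2/3$, under weaker assumptions. In fact, for every nonzero field, the distance from the spectrum to an interval $[-L,L]$ is $n^{-2/3+o(1)}$, where $L$ is given by a variational formula. Gaps in the interior have length at most $n^{-1+o(1)}$. No lower bound on the covariance is assumed, so the spectral density of the field may vanish.
\end{abstract}

\section{Introduction and main results}

The limiting spectral distribution of a random matrix detects neither isolated outliers nor small holes in the spectrum. The Hausdorff distance between spectra detects both. Brailovskaya and van Handel \cite{BrvH} bounded this distance between a sum of independent matrices and its Gaussian model (see also \cite{Tropp,VWS}), and Gaussian models can in turn be studied by free probability \cite{BBvH}. For entries that are non-linear functions of an iid field, universality of the limiting distribution was proved in \cite{BMP}. Recently, Banna, Dabo and Merlev\`ede \cite{BDM} obtained a Hausdorff bound of order $n^{-1/6}$, up to logarithms. These results require no lower bound on the covariance.

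Local laws for correlated matrices \cite{AEKg,Che,EKS,AEKS,EHR} reach the scale of the eigenvalue spacing, but they do require nondegeneracy. The general results \cite{EKS,AEKS,EHR} assume at least \emph{flatness}: $n\E|\langle u,Hv\rangle|^2\asymp1$ for all unit vectors $u,v$. At the edges they also assume that the solution of the matrix Dyson equation is bounded. Without flatness, \cite{EKS} excludes outliers at distance $n^{-\delta}$ for some small $\delta>0$. For stationary entries, flatness forces the spectral density to be bounded away from zero. We show that the optimal scale is attained on the whole spectrum for every model of \cite{BDM}, with no assumption of this kind.

\paragraph{The model:} Let $(\varepsilon_u)_{u\in\mathbb Z^2}$ be iid, with values in a standard Borel space. Let $X_u=h((\varepsilon_{u+v})_{v\in\mathbb Z^2})$ for a measurable real function $h$, and put $\cF_m=\sigma(\varepsilon_v:|v|_\infty\le m)$. We assume
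\begin{equation}\label{H}\tag{H}
\E X_0=0,\qquad \E|X_0|^k<\infty\ \text{ for all }k,\qquad \|X_0-\E(X_0|\cF_m)\|_2\le Ce^{-cm}.
\end{equation}
Let $\mathbb X_n$ be the symmetric matrix with entries $n^{-1/2}X_{k,l}$ for $1\le l\le k\le n$. Define $\mathbb G_n$ in the same way from a centered Gaussian field with the same covariance $\gamma(u)=\E X_0X_u$. The joint law of $\mathbb X_n$ and $\mathbb G_n$ is arbitrary.

We exclude the trivial case $X_0=0$. Since $\gamma$ decays exponentially, the spectral density
\[
f(\theta,\phi)=\sum_{j,k}\gamma(j,k)e^{\ii j\theta-\ii k\phi}
\]
is real analytic, and hence positive almost everywhere. Give the circle $\mathbb T$ and the cylinder $\Xi=[0,1]\times\mathbb T$ their uniform probability measures, and set
\begin{gather}
Sg(x,\theta)=\int_0^x\!\!\int_{\mathbb T} f(\theta,\phi)g(y,\phi)\,d\phi\,dy+\int_x^1\!\!\int_{\mathbb T} f(\phi,\theta)g(y,\phi)\,d\phi\,dy,\notag\\
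L=\inf\big\{\|a+S(1/a)\|_\infty:\ a\in C(\Xi),\ a>0\big\}.\label{defL}
\end{gather}
The kernel of $S$ is symmetric and positive a.e. Integrating $a+S(1/a)$ shows that $L\ge2\int\sqrt{S1}>0$. Formula \eqref{defL} is an analogue of Lehner's formula \cite{Lehner}.

An event holds \emph{with high probability} (w.h.p.) if its complement has probability $O(n^{-K})$ for every $K$.

\begin{theorem}\label{main}
Assume \eqref{H} and let $\epsilon>0$. With high probability,
\begin{equation}\label{m1}
d_H\big(\spec(\mathbb X_n),\spec(\mathbb G_n)\big)\le n^{-2/3+\epsilon}.
\end{equation}
More precisely, with high probability,
\begin{gather}
n^{-2/3-\epsilon}\le d_H\big(\spec(\mathbb X_n),[-L,L]\big)\le n^{-2/3+\epsilon},\label{m2}\\
\dist\big(E,\spec(\mathbb X_n)\big)\le\frac{n^{\epsilon}}{n\sqrt{L-|E|+n^{-2/3}}}\qquad\text{for all }E\in[-L,L].\label{m3}
\end{gather}
\end{theorem}

\begin{remark}
Theorems 1.1 and 4.1 of \cite{BDM} concern bounded causal fields, in one and two directions, with an exponentially decaying $\mathbb L^\infty$-coupling coefficient. These fields satisfy \eqref{H}. The exponent in \eqref{m1} cannot be improved: for iid signs and an independent $\mathbb G_n$, the two largest eigenvalues have independent Tracy--Widom fluctuations of order $n^{-2/3}$ \cite{Sosh}.

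When $\min f>0$, bounds of this precision are within the scope of \cite{EKS,AEKS,EHR}, once their other hypotheses are checked. The main point here is that $f$ may vanish. Our constants depend on the law of the field. Unlike \cite{BDM}, we do not track deviation probabilities smaller than every power of $n$.
\end{remark}

\noindent\textbf{Example 1.} Let $X_u=g(\sum_vc_v\varepsilon_{u-v})-\E g(\sum_vc_v\varepsilon_{u-v})$, where $g$ is Lipschitz, $c_v$ decays exponentially and $\varepsilon_0$ has all moments. Then \eqref{H} holds. Neither boundedness nor causality is needed.

\medskip
\noindent\textbf{Example 2.} The difference filter $X_{k,l}=\varepsilon_{k,l}-\varepsilon_{k-1,l}$, applied to iid signs, has $f=2(1-\cos\theta)$. The matrix is not flat. The solution of the limiting equation $-1/m=z+Sm$ satisfies $m(1,0)=-1/z$, so it is unbounded in the middle of the spectrum. Theorem \ref{main} nevertheless applies.

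\paragraph{Notation:} We write $z=E+\ii\eta$, $\tr=n^{-1}\mathrm{Tr}$ and $\im R=(R-R^*)/2\ii$. Besides the operator norm $\|R\|$ and the Hilbert--Schmidt norm $\|R\|_{\rm HS}$, we use $\|R\|_{\max}=\max|R_{ij}|$ and $\|R\|_1=\sum|R_{ij}|$. The notation $Z\prec\lambda$, or $Z=O_\prec(\lambda)$, means that $|Z|\le n^\delta\lambda$ w.h.p. for every $\delta>0$, uniformly in the deterministic parameters. For a matrix, $R=O_\prec(\lambda)$ means that $\langle u,Rv\rangle\prec\lambda$ for deterministic unit vectors $u,v$. Union bounds over polynomially many events, such as grids in $z$, are used without comment.

\section{Some intermediate results and proof strategy}\label{sec:inter}

We begin with three facts about the field, proved in Appendix \ref{app:field}.

\begin{lemma}\label{field}
Assume \eqref{H}.
\begin{enumerate}
\item[(a)] The Gaussian field with covariance $\gamma$ has a representation satisfying \eqref{H}.
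\item[(b)] Uniformly over deterministic sets $\mathcal R\subset\{1,\dots,n\}^2$, the matrix $n^{-1/2}(X_u1_{u\in\mathcal R})$ has norm at most $C$ w.h.p.
\item[(c)] There are real polynomials $P,Q$ with $P(0)=Q(0)=1$ and a real field $Y$ satisfying \eqref{H} such that
\begin{equation}\label{factor}
X_{k,l}=\sum_{i,j\ge0}P_iQ_jY_{k-i,l+j},
\end{equation}
and the spectral density $f_0$ of $Y$ satisfies $f_0(\theta,\cdot)\not\equiv0$ and $f_0(\cdot,\theta)\not\equiv0$ for every $\theta$.
\end{enumerate}
\end{lemma}

Thus $f(\theta,\phi)=p(\theta)q(\phi)f_0(\theta,\phi)$, where $p(\theta)=|P(e^{\ii\theta})|^2$ and $q(\phi)=|Q(e^{\ii\phi})|^2$.

Let $r=\lceil\log^2n\rceil$. By conditioning, truncating and centering, we can replace $Y_0$ by a centered $\cF_r$-measurable variable bounded by $n^{o(1)}$, with an $\mathbb L^2$ error $O(n^{-K})$ for every $K$. Let $H$ be the matrix obtained from $\mathbb X_n$ by making this replacement in \eqref{factor}. Then $\|H-\mathbb X_n\|\le n^{-10}$ w.h.p., and Lemma \ref{field}(b) remains true for the modified fields. The functions $f,f_0$ and $\gamma$ always refer to the original fields.

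\begin{proposition}\label{edge}
There is $\delta_1>0$ such that the following holds for every $\epsilon>0$. Uniformly for $|E-L|\le\delta_1$ and $n^{-1+\epsilon}\le\eta\le\delta_1$,
\begin{equation}\label{edgelaw}
c\im\sqrt{z-L}-O_\prec\Big(\frac1{n\eta}\Big)\le\im\tr(H-z)^{-1}\le C\im\sqrt{z-L}+O_\prec\Big(\frac1{n\eta}\Big).
\end{equation}
Moreover, $\lambda_{\max}(H)\le L+n^{-2/3+\epsilon}$ w.h.p.
\end{proposition}

\begin{proposition}\label{interior}
For all $\kappa,\epsilon>0$, w.h.p. $\dist(E,\spec H)\le n^{-1+\epsilon}$ for all $|E|\le L-\kappa$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We may take $\epsilon$ small. If $g$ is the Stieltjes transform of a positive measure $\mu$ and $K\ge1$, comparison of the Poisson kernels gives
\begin{equation}\label{poisson}
\im g(E+\ii\eta)\le\eta^{-1}\mu([E-K\eta,E+K\eta])+\frac2K\im g(E+\ii K\eta).
\end{equation}
For $L-\delta_1\le E\le L$, take $\eta=n^{-1+\epsilon/2}(L-E+n^{-2/3})^{-1/2}$. Then $\im\sqrt{z-L}\asymp\sqrt{L-E+\eta}\ge cn^{\epsilon/2}/(n\eta)$. For a large constant $K$, \eqref{edgelaw} and \eqref{poisson} therefore give an eigenvalue within $K\eta$ of $E$. The left edge is treated by replacing $X$ with $-X$. Together with Propositions \ref{edge} and \ref{interior}, this proves \eqref{m3} and the upper bound in \eqref{m2}. By Lemma \ref{field}(a), these bounds also hold for $\mathbb G_n$, with the same $L$. This gives \eqref{m1}.

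Finally, \eqref{edgelaw} at $z=L+\ii n^{-2/3}$ shows that only $O_\prec(1)$ eigenvalues lie within $2n^{-2/3}$ of $L$. So w.h.p. some point of $[L-n^{-2/3},L]$ is at distance at least $n^{-2/3-\epsilon}$ from the spectrum.
\end{proof}

Both propositions rest on the limiting equation
\begin{equation}\label{qve}
\Phi(a):=a+S(1/a)=z,\qquad\text{or equivalently}\qquad -1/m=z+Sm,\quad m=-1/a.
\end{equation}
Equations of this type on $\Xi$ appear in \cite{AZ,Che}. For $\eta>0$ there is a unique bounded solution with $\im m>0$, and it is analytic in $z$ \cite[Theorem 2.1]{AEK}. We denote the corresponding function $a$ by $a_z$. The next two results describe \eqref{qve} near the real axis.

\begin{proposition}\label{fold}
For each $E_0\ge L$ there is a positive $a_{E_0}\in C(\Xi)$ with $\Phi(a_{E_0})=E_0$ and $\|a_z-a_{E_0}\|_\infty\le C|z-E_0|^{1/2}$ for $z$ near $E_0$ with $\eta>0$. Let $(a,z)\in C(\Xi)\times\mathbb C$ be close enough to $(a_{E_0},E_0)$, and put $e=\Phi(a)-z$.
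\begin{enumerate}
\item[(a)] If $E_0>L$, then $a_z$ extends analytically near $E_0$, is real for real $z$, and $\|a-a_z\|_\infty\le C\|e\|_\infty$.
\item[(b)] Let $E_0=L$. There are a nonzero continuous $b\ge0$ with $S(b/a_L^2)=b$ and an analytic curve $\mathsf a(t)=a_L+tb+O(t^2)$, real for real $t$, with the following property. Put $\ell(e)=\int be/a_L^2$. For some $t\in\mathbb C$ with $|t|\le C\|a-a_L\|_\infty$,
\begin{equation}\label{foldeq}
\|a-\mathsf a(t)\|_\infty\le C\|e\|_\infty,\qquad |t^2-(z-L)|\le C\big(|\ell(e)|+|t|\,\|e\|_\infty+\|e\|_\infty^2\big).
\end{equation}
\end{enumerate}
\end{proposition}

For $\eta\ge0$, call a measurable solution $m$ of \eqref{qve} \emph{regular} if $\im m>0$ a.e. and $(p+q)m\in\mathbb L^1(\Xi)$. Then $a=z+p\alpha+q\beta$, where
\begin{equation}\label{albe}
\alpha(x,\theta)=\int_0^x\!\!\int f_0(\theta,\phi)q(\phi)m(y,\phi)\,d\phi\,dy,\qquad
\beta(x,\theta)=\int_x^1\!\!\int f_0(\phi,\theta)p(\phi)m(y,\phi)\,d\phi\,dy.
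\end{equation}

\begin{proposition}\label{apriori}
For each $\kappa>0$ there is $T_0$ such that every regular solution with $|E|\le L-\kappa$ and $0\le\eta\le1$ has the following property with $T=T_0$:
\begin{equation}\tag{P$_T$}
\|\alpha\|_\infty,\|\beta\|_\infty\le T,\qquad \im\alpha\ge1/T\ \text{ for }x\ge\tfrac12,\qquad \im\beta\ge1/T\ \text{ for }x\le\tfrac12.
\end{equation}
\end{proposition}

We never interpolate between $\mathbb X_n$ and $\mathbb G_n$. Near the edge, the resolvent yields an approximate solution of \eqref{qve}, to which Proposition \ref{fold} applies. In the interior the resolvent may be unbounded, as Example 2 suggests. There we use \eqref{factor} to write $H$, up to a perturbation of small rank, as $A+V^TWV$, where $W$ has nondegenerate rows. We then control $V(A+V^TWV-z)^{-1}V^T$, whose entries stay bounded. The matrix $A$ consists of two corner blocks and a band along the diagonal. It is made deterministic by freezing innovations, a device used for another purpose in \cite{BDM}, following \cite{BLW}.

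\section{Symbols and resolvent estimates}

\subsection{Symbols}
A \emph{symbol} is a function $c(x,\theta)=\sum_kc_k(x)e^{\ii k\theta}$ on $\Xi$ with
\[
\|c\|_*:=\max_{0\le j\le4}\big(\|\partial_\theta^jc\|_\infty+\|\partial_x\partial_\theta^jc\|_\infty\big)<\infty .
\]
The operator $S$ maps bounded functions to symbols, so $a_{E_0}$ and $b$ are symbols. Define the $n\times n$ matrices $\Op(c)_{ij}=c_{i-j}(i/n)$ and $\Pi_x=\mathrm{diag}(1\wedge(nx-j+1)_+)_j$. With $n_1=\lfloor\sqrt n\rfloor$ and $j\in\mathbb Z$, define the wave packets
\[
\psi_{j,\theta}(k)=n_1^{-1/2}e^{-\ii k\theta}1_{j\le k<j+n_1},\qquad 1\le k\le n.
\]
They satisfy $\sum_j\int\psi_{j,\theta}\psi_{j,\theta}^*\,d\theta=I$. Symbols are extended to be constant in $x$ on each side of $[0,1]$.

\begin{lemma}\label{calc}
\begin{enumerate}
\item[(a)] $\|\Op(c)\Op(c')-\Op(cc')\|_1\le C\|c\|_*\|c'\|_*$ and $\|[\Pi_x,\Op(c)]\|_1\le C\|c\|_*$.
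\item[(b)] $\Op(c)=\sum_j\int c(j/n,\theta)\psi_{j,\theta}\psi_{j,\theta}^*\,d\theta+O(n^{-1/2}\|c\|_*)$ in operator norm. Hence, up to the same error, $\|\Op(c)\|\le\|c\|_\infty$ and $\min\im c\le\im\Op(c)\le\max\im c$, and likewise for real parts. For the compression to an interval $J$ of indices, only $x\in J/n$ matters.
\item[(c)] If $1\le j\le n-n_1$, then $\|(\Op(c)-c(j/n,\theta))\psi_{j,\theta}\|\le Cn^{-1/4}\|c\|_*$.
\item[(d)] Write $c=\sum_{l\ge0,k}\hat c_{lk}\cos(\pi lx)e^{\ii k\theta}$ and $w_{lk}=(1+l)^{-3/2}(1+|k|)^{-2}$. Then
\[
\sum|\hat c_{lk}|\le C\|c\|_\infty^{1/2}\|c\|_*^{1/2},\qquad\sum|\hat c_{lk}|^2/w_{lk}\le C\|c\|_\infty^{1/2}\|c\|_*^{3/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use $|c_k|+|\partial_xc_k|\le C\|c\|_*(1+|k|)^{-4}$. The $(i,i-k)$ entry of the product in (a) is $\sum_lc_l(i/n)c'_{k-l}((i-l)/n)1_{1\le i-l\le n}$. Moving the second argument to $i/n$ costs a factor $|l|/n$, and the indicator vanishes in at most $|l|$ rows. The commutator has $O(|k|)$ nonzero entries on its $k$-th diagonal.

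The $(i,i-k)$ entry of the sum in (b) is $(1-|k|/n_1)_+$ times an average of $c_k$ over points within $n_1/n$ of $i/n$. Summing the errors over the diagonals gives (b). For (c), note that shifting a packet by $k$ multiplies it by a phase, up to an error $O(\sqrt{|k|/n_1})$.

For (d), Parseval's identity gives $\sum_l|\hat c_{lk}|^2\le C\|c\|_\infty^2$ and $\sum_l(1+l)^2|\hat c_{lk}|^2\le C\|c\|_*^2(1+|k|)^{-8}$. Apply Carlson's and H\"older's inequalities in $l$, and sum over $k$.
\end{proof}

\subsection{The error matrix}\label{sec:error}
Let $W$ be a centered real symmetric random matrix of order at most $2n$, with $|W_{ij}|\le n^{-1/2+o(1)}$. Two unordered pairs of indices are \emph{neighbours} if their elements can be matched at distance at most $3r$. Assume that two families of entries are independent whenever no member of one is a neighbour of a member of the other. Let $A=A^T$ and $V$ be deterministic real matrices with $\|V\|\le C$, and put
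\[
G=V(A+V^TWV-z)^{-1}V^T,\qquad |z|\le C,\quad n^{-1}\le\eta\le1.
\]
Then $G=G^T$ and $\|G\|\le C/\eta$. The derivative of $G$ in a direction $B$ is $-GBG$, and
\begin{equation}\label{ward}
\|Gv\|^2\le C\eta^{-1}\im\langle v,Gv\rangle.
\end{equation}
Define
\[
\cS[R]_{il}=1_{|i-l|\le3r}\sum_{|j-k|\le3r}\E[W_{ij}W_{kl}]R_{jk},\qquad D=(W+\cS[G])G.
\]

\begin{proposition}\label{error}
There is an absolute constant $C_0$ with the following property. Suppose that $G=O_\prec(\Gamma)$ and $\|Gv\|\prec\sqrt n\,\Psi$ for deterministic unit vectors $v$, where $1\le\Gamma\le n^{1/C_0}$ and $n^{-1/2}\le\Psi\le1$ are deterministic.
\begin{enumerate}
\item[(a)] $D=O_\prec(\Gamma^{C_0}\Psi)$.
\item[(b)] Suppose also that $V=I$, $A=0$ and $\Gamma=1$. For deterministic $B$ with $\|B\|\le C$, put $\tilde B=B(z+\cS[G])+\cS[GB]$. If $\|G\tilde BG\|_{\rm HS}\prec\chi n\Psi/\eta$ for a deterministic $\chi$, then
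\[
\tr(BD)\prec\Psi^2+\Psi\sqrt{\chi/(n\eta)}.
\]
The choice $\chi=1$ is always allowed.
\end{enumerate}
\end{proposition}

For ordinary resolvents, estimates of this type are due to \cite{HKR,EKS}. The gain from a small $\chi$ has a scalar counterpart in \cite{LS,HLY}. Since we need general $V$, we give a proof in Appendix \ref{app:error}, following the high-moment method of \cite{HKR}.

\subsection{A continuation principle}
In both applications, $\cS[R]$ is approximated by a matrix $\Sigma[R]$. It is either $\Op(\sigma[R])$ or a direct sum of two compressions of such matrices. The symbols are linear in $R$ and satisfy $\|\sigma[R]\|_*\le C\|R\|_{\max}$, and
\begin{equation}\label{compare}
\text{the absolute row and column sums of }\cS[R]-\Sigma[R]\text{ are at most }n^{-1+o(1)}\|R\|_{\max}.
\end{equation}
By \eqref{compare}, Proposition \ref{error} also holds for $D'=(W+\Sigma[G])G$. Put
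\[
\cM[R]=(A-z-V^T\Sigma[R]V)^{-1},\qquad M[R]=V\cM[R]V^T,\qquad M=M[G].
\]
Call $R$ \emph{$T$-admissible} at $z$ if $\|R\|_{\max}\le T$, the inverse exists, and $\|M[R]\|\le T$.

\begin{lemma}\label{net}
Fix $T$. Under the hypotheses of Proposition \ref{error}(a), we have $G-M=O_\prec(\Gamma^{C_0}\Psi)$ on the event that $G$ is $T$-admissible.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, the symbols of the admissible matrices are covered by boundedly many sup-norm balls of a small fixed radius, centered at the symbols of deterministic admissible matrices $R_j$. Let $\Omega_j$ be the event that $G$ is admissible and its symbol is in the $j$-th ball. The resolvent identity gives $\Delta:=G-M=-MD'$, and then
\[
\Delta=-M[R_j]D'+M[R_j]\,\Sigma[G-R_j]\,\Delta.
\]
Expand $\Sigma[G-R_j]$ as in Lemma \ref{calc}(d) and use the Cauchy--Schwarz inequality. If the radius is small enough, then on $\Omega_j$
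\[
|\langle u,\Delta v\rangle|\le|\langle M[R_j]^*u,D'v\rangle|+\frac12\Big(\sum_k\pi_k|\langle u_k,\Delta v\rangle|^2\Big)^{1/2},
\]
with deterministic probability weights $\pi_k$ and deterministic vectors $u_k$ of norm at most $1$. Multiply by $1_{\Omega_j}$, take $\mathbb L^N$ norms for any $N\ge2$, and take the supremum over $u$. The last term is absorbed, and Markov's inequality concludes.
\end{proof}

\begin{lemma}\label{cont}
Fix $T,\epsilon>0$ and $\eta_0\in(0,1]$, and let $J=E+\ii[n^{-1+\epsilon},\eta_0]$. Let $\cC_2$ be a set of matrices that are $T$-admissible on $J$, and suppose that it contains the $n^{-1}$-neighbourhood of a set $\cC_1$ for $\|\cdot\|_{\max}$. Assume that $G(E+\ii\eta_0)\in\cC_1$ w.h.p., and that for $z\in J$ and large $n$,
\begin{equation}\label{improve}
G\in\cC_2\ \text{ and }\ \|G-M\|_{\max}\le n^{-\epsilon/5}\quad\Longrightarrow\quad G\in\cC_1.
\end{equation}
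Then w.h.p. $G\in\cC_2$ on all of $J$, and $G=O_\prec(1)$ on $J$.
\end{lemma}

\begin{proof}
Suppose that the conclusion holds down to $\eta_1$, with $G(E+\ii\eta_1)\in\cC_1$ w.h.p. The function $g=\langle u,Gu\rangle$ satisfies $|g'|\le|g|/\eta$. By polarization, $G=O_\prec(n^\delta)$ for $\eta_1n^{-\delta}\le\eta\le\eta_1$. By \eqref{ward}, Lemma \ref{net} applies on this part of $J$ with $\Gamma=n^\delta$ and $\Psi=\sqrt{\Gamma/(n\eta)}$. For small $\delta=\delta(\epsilon)$, its error is at most $n^{-\epsilon/4}$.

Now descend along a grid of mesh $n^{-4}$. Membership in $\cC_1$ at one point gives membership in $\cC_2$ at the next point, and hence in $\cC_1$ by \eqref{improve}. So $G$ remains in $\cC_2$, and Lemma \ref{net} gives $G=O_\prec(1)$. After at most $\lceil1/\delta\rceil$ such steps we have covered $J$.
\end{proof}

\section{Proofs of the results of Section \ref{sec:inter}}

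\subsection{The limiting equation}
We use the symmetric operator $F=|m|S|m|$ on $\mathbb L^2(\Xi)$. The bound $\|F\|\le1$, its consequence $\|m\|_2\le2/|z|$, and the use of regularity of the kernel to bound $m$ and to exclude gaps all come from Ajanki, Erd\H os and Kr\"uger \cite{AEK,AEKg}.

\paragraph{Proof of Proposition \ref{fold}.}
Let $E>L$. The iteration $a\mapsto E-S(1/a)$, started at $a=E$, is decreasing. It stays above any competitor in \eqref{defL} whose value is at most $E$. It therefore converges to a positive continuous solution $a_E$, and by induction $a_{E'}\ge a_E+E'-E$ for $E'>E$. The positive function $g=a_{E'}-a_E$ satisfies $g\ge S(g/a_{E'}^2)$. By the Schur test, $F_E=a_E^{-1}Sa_E^{-1}$ has norm at most $1$ for every $E>L$. Since $E/a_E=1+F_E1$, we get $\|1/a_E\|_2\le2/L$.

Put $\mu(x)=\int a_E(x,\theta)^{-1}d\theta$. The equation gives $|\partial_xa_E|\le C\mu$, so $|\mu'|\le C\mu\int a_E^{-2}d\theta$. Gronwall's lemma yields $\mu\le C$. Thus $a_E$ is Lipschitz on $\Xi$, uniformly in $E$. Since $\Xi$ is two-dimensional, $\int a_E^{-2}\ge c\log(1/\min a_E)-C$, and hence $a_E\ge c$. As $E\downarrow L$, $a_E$ therefore converges uniformly to a positive solution $a_L$ with $\|F_L\|\le1$. Since $a_E\ge a_L+E-L$, we also have $\|F_E\|<1$ for $E>L$.

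The derivative $\Phi'(a_E)=1-Sa_E^{-2}$ is a compact perturbation of the identity on $C(\Xi)$. For $E>L$ it is invertible, and the Neumann series gives $\Phi'(a_E)^{-1}1\ge1$. The local analytic inverse of $\Phi$ thus has positive imaginary part for small $\eta>0$. By uniqueness it equals $a_z$. This proves (a).

If $\|F_L\|<1$, the inverse function theorem would give a positive solution for some $E<L$, contradicting \eqref{defL}. So $\|F_L\|=1$. By the Perron--Frobenius theorem, $\ker\Phi'(a_L)$ is spanned by a function $b$ that is positive a.e., and the range of $\Phi'(a_L)$ is $\ker\ell$. Since $\ell(1)>0$ and $\ell(b)>0$, the analytic map
\[
(a,z)\longmapsto(e,\tau)=\big(\Phi(a)-z,\ \ell(a-a_L)/\ell(b)\big)
\]
has an invertible derivative at $(a_L,L)$. Its local inverse satisfies $a(0,\tau)=a_L+\tau b+O(\tau^2)$. Applying $\ell$ to the Taylor expansion of $\Phi$ gives
\[
z(0,\tau)=L+\frac{\int(b/a_L)^3}{\ell(1)}\,\tau^2+O(\tau^3),\qquad\partial_ez(0,0)=-\frac{\ell}{\ell(1)}.
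\]
Normalize $b$ so that the coefficient of $\tau^2$ is $1$. Choose the real analytic coordinate $t=\tau+O(\tau^2)$ for which $z(0,\tau)=L+t^2$, and put $\mathsf a(t)=a(0,\tau)$. Taylor's formula in $e$ gives \eqref{foldeq}. Finally, near a real point slightly larger than $L$, the solution $a_z$ must equal $\mathsf a(\pm\sqrt{z-L})$. By analytic continuation, this holds in a half-disc centered at $L$. \qed

\paragraph{Proof of Proposition \ref{apriori}.}
Put $\omega=x^{1/2+\delta}p+(1-x)^{1/2+\delta}q$, with $\delta>0$ so small that $p^{-4\delta}$ and $q^{-4\delta}$ are integrable. For $x\le1/2$ we have $\omega\ge cq$ and $\omega\ge c(x^{1/2+\delta}p)^{1-2\delta}q^{2\delta}$, with symmetric bounds for $x\ge1/2$. Also $\omega^2\le(p+q)(xp+(1-x)q)$. Hence
\begin{equation}\label{integrable}
\frac{p+q}{\omega}\in\mathbb L^2(\Xi),\qquad\frac{p+q}{xp+(1-x)q}\in\mathbb L^1(\Xi).
\end{equation}

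Let $m$ be regular and $K=\|a\|_\infty$. The imaginary part of \eqref{qve} gives $F(\im m/|m|)\le\im m/|m|$, so $\|F\|\le1$ by the Schur test. The function $g=x^{\delta-1/2}+(1-x)^{\delta-1/2}$ is in $\mathbb L^2$, and $Sg\ge c\omega$ by Lemma \ref{field}(c). Since $|m|\ge1/K$, the bound $\|Fg\|_2\le\|g\|_2$ gives
\begin{equation}\label{weighted}
\|\omega m\|_2\le CK.
\end{equation}
By \eqref{integrable}, the functions $(p+q)m/K$ are thus uniformly integrable.

We claim that the set of triples $(z,\alpha,\beta)$ in the statement is compact. Take regular solutions $m_j$ at points $z_j\to z$, and suppose first that $K_j\to\infty$. Since $\langle|m_j|,S|m_j|\rangle\le1$ and the kernel of $S$ is positive a.e., $m_j/K_j\to0$ in measure. Uniform integrability then contradicts $K_j\le|z_j|+C\int(p+q)|m_j|$. So $K_j$ is bounded.

It follows that $\alpha_j$ and $\beta_j$ are bounded and equicontinuous. Along a subsequence they converge uniformly, and so does $a_j$, to a function $a$. By \eqref{weighted} and Fatou's lemma, $a\ne0$ a.e. By Vitali's theorem, $m=-1/a$ satisfies \eqref{qve} and \eqref{albe}. Moreover $\im m\ge0$ and $\|F\|\le1$. Since $\im a=\eta+S\im m$, the limit is regular unless both $z=E$ and $m$ are real.

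In that case $s=\operatorname{sgn}m$ satisfies $-s=E|m|+Fs$. If $E=0$, then $\langle s,Fs\rangle=-1\le-\langle1,F1\rangle$. This forces $s(\xi)s(\xi')=-1$ for a.e. pair $(\xi,\xi')$, which is absurd.

If $E\ne0$, then $m\in\mathbb L^2$. By \eqref{qve}, $\partial_xa\in\mathbb L^2$ and $\partial_\theta a\in\mathbb L^\infty$. On almost every line in either coordinate direction, $a$ is thus absolutely continuous with an integrable logarithmic derivative, and so it does not vanish. Hence $a$ has constant sign a.e., and $|a|+S(1/|a|)=|E|$. Using $|a|+\delta'$ in \eqref{defL} and letting $\delta'\downarrow0$ gives $L\le|E|$, a contradiction. The claim follows.

By Lemma \ref{field}(c), each regular solution has $\im\alpha>0$ for $x>0$ and $\im\beta>0$ for $x<1$. Compactness now gives $T_0$. \qed

\subsection{Proof of Proposition \ref{edge}}
We use Section \ref{sec:error} with $W=H$, $V=I$ and $A=0$. For $\xi=(x,\theta)$ and a symbol $c$, put
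\[
B_\xi(c)=\Pi_x\Op(f(\theta,\cdot)c)+(1-\Pi_x)\Op(f(\cdot,\theta)c).
\]
Let $\sigma[R](\xi)=\tr(B_\xi(1)R)$ and $\Sigma[R]=\Op(\sigma[R])$. In the sum defining $\cS[R]_{il}$, the coefficient $n\E[H_{ij}H_{kl}]$ equals $\gamma(i-l,j-k)$ if $j<i-Cr$, and $\gamma(j-k,i-l)$ if $j>i+Cr$, up to errors smaller than every power of $n$. The remaining terms number $O(r^2)$. This proves \eqref{compare}.

Set $a=z+\sigma[G]$ and $e=\Phi(a)-z$. Then $M=-\Op(a)^{-1}$ and $D'=1+\Op(a)G=\Op(a)(G-M)$. Whenever $\|G\|_{\max}$ and $\|1/a\|_\infty$ are bounded, Lemma \ref{calc}(a) gives
\begin{equation}\label{test}
\tr(\Pi_x\Op(c)G)=-\int_0^x\!\!\int\frac ca+\tr(\Pi_x\Op(c/a)D')+O(\|c\|_*/n).
\end{equation}
Using also $S(b/a_L^2)=b$, we deduce
\begin{equation}\label{eform}
e(\xi)=\tr(B_\xi(1/a)D')+O(1/n),\qquad\ell(e)=\tr(\Op(b/a)D')+O(1/n).
\end{equation}
In particular, $\|G-M\|_{\max}=o(1)$ implies $\|e\|_\infty=o(1)$.

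\subsubsection*{Step 1. Localization}
Fix $E_0\ge L$ and put $T=1+2/\min a_{E_0}$. Choose $\delta_0>0$ small, and then $\delta_1>0$ much smaller than $\delta_0^2$. We work with $|E-E_0|\le\delta_1$ and $n^{-1+\epsilon}\le\eta\le\delta_1$. Let
\[
\cC_i=\big\{R:\ \|R\|_{\max}\le iT,\ \|E_0+\sigma[R]-a_{E_0}\|_\infty\le i\delta_0\big\},\qquad i=1,2.
\]
By Lemma \ref{calc}(b), $\|M[R]\|\le T-1$ on $\cC_2$. Under the premise of \eqref{improve}, Proposition \ref{fold} gives $\|a-a_{E_0}\|_\infty\le C\sqrt{\delta_1}+o(1)$. So \eqref{improve} holds.

At $\eta=\delta_1$ we have $\|G\|\le1/\delta_1$. The matrix $B_\xi(1)$ is positive semidefinite up to an error $O(1)$ in $\|\cdot\|_1$, so $\im a\ge\delta_1-o(1)$. Hence $G$ is admissible with some constant, and Lemma \ref{net} gives $\|G-M\|_{\max}+\|e\|_\infty=o(1)$ w.h.p. By compactness and uniqueness in \eqref{qve}, $\|a-a_z\|_\infty=o(1)$. It follows that $\|M\|\le T-1$ and $G\in\cC_1$.

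Lemma \ref{cont} now shows that $G\in\cC_2$ w.h.p. and $G=O_\prec(1)$ throughout the region.

Put $\nu=1/(n\eta)$. Suppose that $\im G=O_\prec(\rho)$ for a deterministic $\rho$ with $\eta+\nu\le\rho\le2$. Note that $\rho\ge n^{-1/2}$. By \eqref{ward} we may take $\Psi=\sqrt{\rho\nu}$. Apply Proposition \ref{error}(b) with $\chi=1$ to the polynomially many matrices $\Pi_{j/n}\Op(\cos(\pi lx)e^{\ii k\theta})$. By Lemma \ref{calc}(d), simultaneously for all $x$ and all symbols $c$,
\begin{equation}\label{av}
\tr(\Pi_x\Op(c)D')\prec\|c\|_\infty^{1/2}\|c\|_*^{1/2}\sqrt\rho\,\nu,\qquad\text{and hence}\qquad\|e\|_\infty\prec\sqrt\rho\,\nu.
\end{equation}
Since $\im M=M^*(\im\Op(a))M$, Lemmas \ref{calc}(b) and \ref{net} also give
\begin{equation}\label{imG}
\im G=O_\prec\big(\|\im a\|_\infty+\sqrt{\rho\nu}\big).
\end{equation}

\subsubsection*{Step 2. The critical direction}
Let $E_0=L$ and $w=\sqrt{z-L}$, so that $\im w\ge\eta$. With $t$ as in \eqref{foldeq}, put $\Theta=\min_\pm|t\pm w|$. Assume that, for some deterministic $\lambda\in[\nu,1]$,
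\begin{equation}\label{hyp}
\Theta\prec\lambda,\qquad\im G=O_\prec(\rho),\qquad\text{where }\rho=\im w+\lambda.
\end{equation}
By Step 1 this holds for $\lambda=1$. Put $\chi=|w|+\lambda\ge\rho$. By \eqref{foldeq} and \eqref{av}, $\|a-a_L\|_\infty\prec\chi$.

Take $B=\Op(b/a_L)$. By Lemma \ref{calc}(a) and \eqref{compare},
\[
\tilde B=\Op(c)+R,\qquad c=ab/a_L+\sigma[GB],\qquad\|R\|_1\prec1.
\]
By Lemma \ref{calc}(a), \eqref{test} and \eqref{av},
\[
\sigma[GB]=-S\big(b/(a_La)\big)+O_\prec(\nu)=-b+O_\prec(\chi).
\]
Thus $\|c\|_\infty\prec\chi$ and $\|\Op(c)\|\prec\chi$. Each row and column of $G$ has norm $O_\prec(\sqrt n\,\Psi)$, so
\[
\|G\tilde BG\|_{\rm HS}\prec\chi n\Psi/\eta+n\Psi^2\le2\chi n\Psi/\eta.
\]
Proposition \ref{error}(b) gives $\tr(BD')\prec\sqrt{\chi\rho}\,\nu$. Applying \eqref{av} to the symbol $b/a-b/a_L$ and using \eqref{eform}, we obtain $\ell(e)\prec\sqrt{\chi\rho}\,\nu$. Now \eqref{foldeq} yields
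\begin{equation}\label{theta}
\Theta\max(\Theta,|w|)\le|t^2-w^2|\prec\sqrt{\chi\rho}\,\nu\le(|w|+\lambda)\nu.
\end{equation}
Hence $\Theta\prec\sqrt{\lambda\nu}$. Since $\mathsf a$ is real on the real axis, $\|\im a\|_\infty\le C(\im w+\Theta+\|e\|_\infty)$. By \eqref{imG}, \eqref{hyp} therefore holds with $\sqrt{\lambda\nu}$ in place of $\lambda$. Iterating, it holds with $\lambda=\nu$.

\subsubsection*{Step 3. Conclusion}
By \eqref{test}, \eqref{av} and \eqref{foldeq}, $\tr G=-\int1/\mathsf a(t)+O_\prec(\sqrt\rho\,\nu)$. The function $t\mapsto-\int1/\mathsf a(t)$ is real for real $t$ and has a positive derivative at $0$. Its imaginary part therefore has modulus comparable to $|\im t|$, which is within $\Theta$ of $\im w$. This proves \eqref{edgelaw}. It also gives
\begin{equation}\label{out}
\im\tr G\prec\im w+\Theta+\sqrt\rho\,\nu.
\end{equation}

Take $\epsilon$ small and $\eta=n^{-2/3}$, so that $\nu=n^{-1/3}$. An eigenvalue within $\eta$ of $E$ forces $\im\tr G\ge\nu/2$. If $L+n^{-2/3+\epsilon}\le E\le L+\delta_1$, then $|w|\ge n^{\epsilon/2}\nu$, $\im w\le n^{-\epsilon/2}\nu$ and $\rho\le2\nu$. By \eqref{theta}, $\Theta\prec\sqrt{\rho/|w|}\,\nu\prec n^{-\epsilon/4}\nu$. So \eqref{out} excludes such an eigenvalue w.h.p.

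Near a point $E_0>L$, Proposition \ref{fold}(a) gives $\|\im a\|_\infty\le C(\eta+\|e\|_\infty)$. By \eqref{av} and \eqref{imG} with $\rho=1$, we may take $\rho=\sqrt\nu$. Then \eqref{av} and \eqref{test} give $\im\tr G\prec\eta+\nu^{5/4}$, which again excludes eigenvalues. Finitely many such neighbourhoods cover $[L+\delta_1,C]$, and $\|H\|\le C$ w.h.p. \qed

\subsection{Proof of Proposition \ref{interior}}

\subsubsection*{Step 1. Freezing the diagonal and the corners}
Let $\vartheta\in(0,1/4)$ be a constant to be chosen. Put $n_*=\lfloor\vartheta n\rfloor$, $I_1=(n_*,n]$ and $I_2=[1,n-n_*]$. Define the triangular $n\times n$ matrices $\mathbf P_{ij}=P_{i-j}$ and $\mathbf Q_{ij}=Q_{j-i}$. With $Y$ denoting the finite-range field, set
\[
Vy=\big((\mathbf P^Ty)|_{I_1},(\mathbf Q^Ty)|_{I_2}\big),\qquad
\widetilde W=\begin{pmatrix}0&\mathbf Y\\ \mathbf Y^T&0\end{pmatrix},\qquad
\mathbf Y=n^{-1/2}(Y_{k,l}1_{k>l})_{k\in I_1,\,l\in I_2}.
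\]
By \eqref{factor}, $H-V^T\widetilde WV$ is supported within a bounded distance of the diagonal and of the two diagonal corner squares of side $n_*$. Set to zero its rows and columns with index within $3r$ of $n_*$ or of $n-n_*$, and call the result $A'$. Then $H'=A'+V^T\widetilde WV$ differs from $H$ by a matrix of rank $O(r)$.

Let $\cF$ be generated by the $\varepsilon_{k,l}$ with $|k-l|\le3r$, or $k\le n_*-r$, or $l>n-n_*+r$. The matrix $A'$ is $\cF$-measurable. The entries of $\mathbf Y$ with $k-l>5r$ are jointly independent of $\cF$. Write
\[
H'=A+V^TWV,\qquad W=\widetilde W-\E(\widetilde W|\cF),\qquad A=A'+V^T\E(\widetilde W|\cF)V.
\]
The matrix $A$ is the sum of two corner blocks of $H$ and of a band matrix of width $O(r)$ and norm at most $n^{-1/2+o(1)}$. By Lemma \ref{field}(b), $\|A\|\le C$ w.h.p. We condition on $\cF$ and assume this bound. Conditionally, $\|W\|\le C$ w.h.p., and we are in the setting of Section \ref{sec:error}. These constants do not depend on $\vartheta$. All estimates below are uniform in the frozen variables.

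For a matrix $R$ indexed by $I_1\sqcup I_2$, extend its diagonal blocks $R_{11},R_{22}$ by zero to $n\times n$ matrices. Put
\begin{gather*}
\alpha(x,\theta)=\tr\big(\Pi_x\Op(f_0(\theta,\cdot))R_{22}\big),\qquad
\beta(x,\theta)=\tr\big((1-\Pi_x)\Op(f_0(\cdot,\theta))R_{11}\big),\\
\Sigma[R]=\Op(\alpha)|_{I_1}\oplus\Op(\beta)|_{I_2}.
\end{gather*}
Conditioning changes only $O(r^2)$ terms in each entry of $\cS[R]$, so \eqref{compare} holds as before. Let $\cC(T)$ be the set of matrices $R$ such that
\begin{gather*}
\|R\|_{\max}\le5T/\vartheta,\qquad\|\alpha\|_\infty,\|\beta\|_\infty\le T,\\
\im\alpha\ge x/T\ \text{ for }x\ge\vartheta,\qquad\im\beta\ge(1-x)/T\ \text{ for }x\le1-\vartheta.
\end{gather*}
We apply Lemma \ref{cont} with $\cC_1=\cC(T)$, $\cC_2=\cC(2T)$, $\eta_0=1$ and $|E|\le L-\kappa$. The parameter $T$ will be chosen first, and then $\vartheta$.

At $\eta=1$ we have $\|G\|\le C$, and $\im G\ge cVV^T$ w.h.p. By Lemma \ref{calc}(a),
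\[
\im\alpha(x,\theta)\ge c\,(x\wedge(1-\vartheta))\int f_0(\theta,\phi)q(\phi)\,d\phi-O(1/n),
\]
and similarly for $\beta$. So $G\in\cC(T)$ if $T$ exceeds a constant independent of $\vartheta$.

On $\cC(2T)$, Lemma \ref{calc}(b) gives $\im\Sigma\ge\vartheta/(4T)$. Hence $\cM$ exists and $\|\cM\|\le1/\eta$. Taking imaginary parts gives
\begin{equation}\label{diss}
\im M\ge M^*(\im\Sigma)M,\qquad\|M\|\le4T/\vartheta,\qquad\|V\cM\|^2\le\|M\|/\eta.
\end{equation}
In particular, the matrices in $\cC(2T)$ are admissible.

It remains to check \eqref{improve}. Assume its premise, and let $\alpha,\beta$ be the symbols of $G$. Put $a=z+p\alpha+q\beta$ and $m=-1/a$. Below, $o(1)$ refers to $n\to\infty$ with $T$ and $\vartheta$ fixed. Replacing $G$ by $M$ changes $\alpha$ and $\beta$ by $o(1)$. We state the estimates for $\alpha$; those for $\beta$ are symmetric.

\subsubsection*{Step 2. The equation away from the corners}
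Fix $\psi=\psi_{j,\theta}$ with $n_*+2\sqrt n\le j\le n-n_*-2\sqrt n$, and evaluate all symbols at $(j/n,\theta)$. Write $y\simeq y'$ if $y-y'=V^Tg+g'$ with $\|g\|=o(1)$ and $\|g'\|=o(\sqrt\eta)$. By \eqref{diss}, this implies $\|V\cM(y-y')\|=o(1)$.

By Lemma \ref{calc}(c), $\mathbf P\psi=\hat P\psi+o(1)$ and $\mathbf Q\psi=\hat Q\psi+o(1)$, for scalars with $|\hat P|^2=p$ and $|\hat Q|^2=q$. The errors are supported in $I_1\cap I_2$. Since $\mathbf{PQ}\psi=\mathbf{QP}\psi$, we get $\hat Q\mathbf P\psi\simeq\hat P\mathbf Q\psi$. For $y=\mathbf Q\psi$ this yields
\[
V^T\Sigma Vy\simeq\alpha\overline{\hat P}\hat Q\,\mathbf P\psi+\beta q\,\mathbf Q\psi\simeq(p\alpha+q\beta)y.
\]
Only the band part of $A$ acts on $y$, so $\|Ay\|\le n^{-1/2+o(1)}=o(\sqrt\eta)$. Thus $-\cM^{-1}y\simeq ay$. Apply $V\cM$ and pair with $(0,\psi)$ to get
\[
a\,\langle\psi,M_{22}\psi\rangle=-q+o(1).
\]
For fixed $T$ and $\vartheta$, we have $|a|\ge c(p+q)$ on $[\vartheta,1-\vartheta]\times\mathbb T$. There $qm$ is bounded and Lipschitz in $x$. Since $q$ has finitely many zeros and $\|M\|$ is bounded, $\langle\psi,M_{22}\psi\rangle-qm\to0$ in $\mathbb L^1(d\theta)$, uniformly in $j$. Lemma \ref{calc}(b) now gives, uniformly for $x\ge\vartheta$,
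\begin{equation}\label{middle}
\alpha(x,\theta)=\alpha(\vartheta,\theta)+\int_\vartheta^{x\wedge(1-\vartheta)}\!\!\int f_0(\theta,\phi)q(\phi)m(y,\phi)\,d\phi\,dy+o(1).
\end{equation}

\subsubsection*{Step 3. The corners}
We claim that if $(\alpha,\beta)$ satisfies $(\mathrm P_{T_1})$, then for large $n$
\begin{equation}\label{corner}
\sup_{x\le\vartheta}|\alpha(x,\theta)|\le CT_1\vartheta,\qquad\im\alpha(\vartheta,\theta)\ge c(T_1)\vartheta,
\end{equation}
with constants independent of $T$ and $\vartheta$.

Let $M_c$, $\cM_c$ and $\mathbf Q_c$ be the upper left $n_*\times n_*$ blocks of $M_{22}$, $\cM$ and $\mathbf Q$. Since $\mathbf Q$ is upper triangular, $M_c=\mathbf Q_c^T\cM_c\mathbf Q_c$. Let $\zeta(x)\in[0,1]$ be a Lipschitz cutoff, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,1]$. Lemma \ref{calc}(b), applied to $\beta-\ii\zeta/(2T_1)$, shows that $2T_1\im\Sigma$ dominates the projection onto the first $n_*$ coordinates of $I_2$. By \eqref{diss},
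\begin{equation}\label{cornerdiss}
\im M_c\ge M_c^*M_c/(2T_1).
\end{equation}
So $\|M_c\|\le2T_1$, which gives the first bound in \eqref{corner}.

Next, $\|\cM^{-1}\|\le C(T_1)$. The entries of $\Sigma$ decay exponentially away from the diagonal. Hence the block of $\cM^{-1}$ joining $[1,n_*]$ to its complement is a matrix of rank $O(r)$ plus a matrix of norm $o(1/n)$. Since $\|\cM\|\le n$, the upper left block of the identity $\cM^{-1}\cM=I$ shows that all but $O(r)$ singular values of $\cM_c$ are at least $c(T_1)$.

Also $\det\mathbf Q_c=1$ and $\|\mathbf Q_c\|\le C$. So, for every $\delta>0$, at most $\delta n_*$ singular values of $\mathbf Q_c$ are smaller than some $c(\delta)>0$. By \eqref{cornerdiss}, $\im M_c\ge c(\delta,T_1)\Pi$ for a projection $\Pi$ of corank at most $3\delta n_*$. Since $\Op(f_0(\theta,\cdot))\ge0$, we conclude that
\[
\im\alpha(\vartheta,\theta)\ge c(\delta,T_1)\,\vartheta\Big(\int f_0(\theta,\phi)\,d\phi-3\delta\|f_0\|_\infty\Big)-o(1).
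\]
By Lemma \ref{field}(c), a small fixed $\delta$ proves the claim.

\subsubsection*{Step 4. Conclusion}
Let $T_0$ be as in Proposition \ref{apriori}. We claim that, for any fixed $T$, the pair $(\alpha,\beta)$ satisfies $(\mathrm P_{2T_0})$ if $\vartheta$ is small enough and then $n$ is large enough.

If not, take counterexamples with $\vartheta\to0$, and with $n$ growing so fast that \eqref{corner} holds and the errors in \eqref{middle} tend to zero. Membership in $\cC(2T)$ implies $(\mathrm P_{4T})$, so the corner terms tend to zero by \eqref{corner}. On $[\vartheta,1-\vartheta]\times\mathbb T$ we have
\[
(p+q)|m|\le\frac{2T(p+q)}{xp+(1-x)q},
\]
which is integrable by \eqref{integrable}. By \eqref{middle} and the Arzel\`a--Ascoli theorem, a subsequence of $(z,\alpha,\beta)$ converges uniformly. The limit has $\im a>0$ a.e., and by dominated convergence it is a regular solution. It therefore satisfies $(\mathrm P_{T_0})$, a contradiction.

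Property $(\mathrm P_{2T_0})$ gives $\im m\ge c(T_0)\min(p,q)$ on $[\vartheta,1-\vartheta]\times\mathbb T$. Insert this bound in \eqref{middle}, together with \eqref{corner} for $T_1=2T_0$. We get $\im\alpha\ge c_1x$ for $x\ge\vartheta$, and likewise $\im\beta\ge c_1(1-x)$ for $x\le1-\vartheta$. The constant $c_1>0$ depends on neither $T$ nor $\vartheta$. Also $\|G\|_{\max}\le4T/\vartheta+o(1)$ by \eqref{diss}. Thus \eqref{improve} holds provided $T\ge\max(2T_0,1/c_1)$.

Lemma \ref{cont} gives $G\in\cC(2T)$ w.h.p. Since $\im\alpha(1,\theta)\le C\im\tr G$, it follows that
\[
c\le\im\tr G(E+\ii\eta)\le C,\qquad n^{-1+\epsilon}\le\eta\le1.
\]
The function $\tr G$ is the Stieltjes transform of $n^{-1}\sum_j\|Vv_j\|^2\delta_{\lambda_j}$, where $(\lambda_j,v_j)$ are the eigenpairs of $H'$. By \eqref{poisson} with a large constant $K$, at least $cn^\epsilon$ eigenvalues of $H'$ lie within $Kn^{-1+\epsilon}$ of $E$. Since $H-H'$ has rank $O(\log^2n)$, interlacing gives an eigenvalue of $H$ in the same interval. As $\epsilon$ is arbitrary, the proposition follows. \qed

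\appendix
\section{Proof of Proposition \ref{error}}\label{app:error}
In this appendix $a,b,c,d$ denote indices, and ``near'' means within $O(r)$.

\paragraph{The expansion.} For smooth $\varphi$ and fixed $R$,
\begin{equation}\label{cum}
\E[W_{ab}\varphi(W)]=\sum_{k=1}^R\sum_{\beta_1,\dots,\beta_k}\kappa_{ab}(\beta_1,\dots,\beta_k)\,\E\,\partial_{\beta_1}\cdots\partial_{\beta_k}\varphi(W)+O\Big(n^{-R/2}\,\E\sup|\partial^{R+1}\varphi(W')|\Big).
\end{equation}
Here each $\beta_i$ is an unordered pair with one index near $a$ and one near $b$. The coefficients are deterministic, $\kappa_{ab}(\beta)=\E W_{ab}W_\beta$, and those of order $k$ are at most $n^{-(k+1)/2+o(1)}$. The supremum is over such derivatives and over matrices $W'$ obtained by shrinking such entries.

To prove \eqref{cum}, let $\mu$ be a monomial in the entries. Obtain $W^0$ from $W$ by setting to zero all neighbours of the entries in $\mu$. By independence,
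\[
\E[\mu\varphi(W)]=\E\mu\,\E\varphi(W)+\E\big[(\mu-\E\mu)(\varphi(W)-\varphi(W^0))\big].
\]
Taylor expansion of $\varphi(W^0)$ around $W$ turns the last term into terms of the original form with at least one more derivative, and a remainder. Start with $\mu=W_{ab}$ and repeat $R+1$ times.

We apply \eqref{cum} to $\E|Z|^{2N}$, where $Z=\sum_{a,b}W_{ab}y_{ab}+Z_0$ and $Z_0$ is the term containing $\cS[G]$. We take $\varphi=y_{ab}Z^{N-1}\bar Z^N$. The remainder is negligible for large $R$. Indeed, a Neumann series shows that the entries of $G(W')$ with both indices near $\{a,b\}$ are $O_\prec(\Gamma)$, so $\partial^{R+1}\varphi(W')\prec n^{C(N)}\Gamma^{R+1}$.

In a term of order $k=k_0+\dots+k_j$, let $k_0\ge0$ derivatives fall on $y_{ab}$, and let $k_1,\dots,k_j\ge1$ derivatives fall on $j$ distinct factors $Z$ or $\bar Z$. By Young's inequality, $Z\prec\Upsilon$ follows if, after cancellation with $Z_0$, the coefficient of $|Z|^{2N-1-j}$ in every term is $O_\prec(\Upsilon^{j+1})$.

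\paragraph{Proof of (a).} Let $Z=\langle u,Dv\rangle$, so that $y_{ab}=\bar u_a(Gv)_b$. Put $\Psi_*=\Gamma^{C_0}\Psi$, and suppose that $D=O_\prec(\lambda)$ with $\lambda\ge\Psi_*$. This is true for $\lambda=n^C$. We show that $Z\prec\Upsilon$, where
\[
\Upsilon=\max(\Psi_*,n^{-1/4}\lambda)^{1/3}\lambda^{2/3}.
\]
Iteration then proves (a).

Let $\su_a$ and $g_a$ be the sums of $|u_{a'}|$ and of $|(Gv)_{a'}|$ over $a'$ near $a$. Then $\|\su\|_2\prec1$, $\|g\|_2\prec\sqrt n\,\Psi$ and $g_a\prec\Gamma$. The derivative of $D$ in a direction $B$ is
\begin{equation}\label{dD}
\partial_BD=(1-D)BG-\cS[GBG]G,
\end{equation}
and we extend this formula linearly to all complex matrices $B$. We can write $\cS[R]=n^{-1}\sum_{|b-c|\le3r}R_{bc}T^{bc}$ with deterministic matrices $T^{bc}$ of norm at most $n^{o(1)}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{dS}
\cS[Gxy^TG]\,G=O_\prec(\Gamma\Psi^2)\qquad\text{for deterministic unit vectors }x,y.
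\end{equation}

\emph{Terms with $k=1$.} We sum over $a$ first, which gives a derivative in the direction $\sum_a\bar u_a\E[W_{ab}W]$. The covariances retained in $\cS$ contribute $n^{o(1)}$ matrices of the form $n^{-1}e_{b'}x^T$ to this direction. The other covariances contribute $n^{o(1)}$ matrices of the form $n^{-1}xe_{b'}^T$. Here $b'$ is near $b$, and $x$ is deterministic with $\|x\|\le n^{o(1)}$.

When the derivative falls on $(Gv)_b$, the first group cancels $Z_0$. The second group gives $O_\prec(\Gamma n^{-1}\sum_bg_b)=O_\prec(\Gamma\Psi)$. When it falls on $Z$ or $\bar Z$, \eqref{dD} and \eqref{dS} bound the coefficient by
\[
\frac1n\sum_bg_b\big[(1+\lambda)g_b+\Gamma(\su_b+\lambda+\Psi^2)\big]\prec\Gamma\Psi\lambda\le\Upsilon^2.
\]

\emph{Terms with $k\ge2$.} We suppress powers of $\Gamma$ for the moment. They total at most $\Gamma^{C_1(k+1)}$ with $C_1$ absolute. By \eqref{dD} and \eqref{dS}, for $i\ge1$,
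\[
\partial^i(Gv)_b\prec g_a+g_b,\qquad\partial Z\prec\su_ag_b+\su_bg_a+\lambda,\qquad\partial^iZ\prec\su_a+\su_b+\lambda.
\]
Write $\mathrm{Av}(\cdot)=n^{-3/2}\sum_{a,b}|u_a|(\cdot)$. The coefficient to be bounded is
\[
n^{-(k-2)/2}\,\mathrm{Av}\Big(|\partial^{k_0}(Gv)_b|\prod_{i=1}^j|\partial^{k_i}Z|\Big).
\]
The Cauchy--Schwarz inequality gives
\begin{gather*}
\mathrm{Av}(g_a+g_b)\prec\Psi,\qquad\mathrm{Av}(\su_ag_b+\su_bg_a+\su_bg_b)\prec n^{-1/2}\Psi,\\
\mathrm{Av}\big(g_b(\su_ag_b+\su_bg_a)^2\big)\prec n^{-1/2}\Psi^2.
\end{gather*}
Expand the product, and consider a term with $j-h$ factors $\lambda$ and $h$ factors containing $\su$.
\begin{itemize}
\item If $k\ge h+2$, use the first estimate.
\item If $k=h+1$, then either $k_0=0$ or $k_1=\dots=k_j=1$. Use the second estimate.
\item If $k=h$, then $k_0=0$ and $k_1=\dots=k_j=1$. Use the third estimate.
\end{itemize}
With $s=(k-h-2)_+$, each case gives the bound $\Psi^{h+1}n^{-s/2}\lambda^{j-h}$. Now restore the powers of $\Gamma$. Since $k+1\le3(h+1)+s$, the choice $C_0=4C_1$ gives $\Psi_*^{h+1}n^{-s/4}\lambda^{j-h}$. As $s\ge j-h-2$, all but at most two factors $\lambda$ are accompanied by $n^{-1/4}$. The bound is therefore at most $\Upsilon^{j+1}$.

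\paragraph{Proof of (b).} Let $Z=\tr(BD)$, so that $y_{ab}=n^{-1}(GB)_{ba}$. Let $\Upsilon$ be the claimed bound. Now $D=1+(z+\cS[G])G$, and $\tr(\cS[R]R')=\tr(R\,\cS[R'])$. Hence
\[
\partial_{B'}Z=-\tr(G\tilde BGB').
\]
Since $\|\cS[R]\|\le n^{o(1)}\|R\|_{\max}$, the matrix $\tilde B$ and its derivatives with respect to the entries have norm $O_\prec(1)$. Thus $\partial^iZ\prec\Psi^2$ for all $i\ge1$. Since $\|G\|_{\rm HS}\prec n\Psi$, the choice $\chi=1$ is allowed.

The root mean square of the entries of $G$ and of $GB$ is $O_\prec(\Psi)$. That of the first derivatives of $Z$ is $O_\prec(\chi\Psi/(n\eta))$. A term of order $k$ is $n^{-(k-1)/2}$ times an average over $(a,b)$.
\begin{itemize}
\item For $k=k_0=1$, the covariances retained in $\cS$ cancel $Z_0$. The others give averages of $G_{ba'}(GB)_{b'a}$ with $a'$ near $a$ and $b'$ near $b$. These are $O_\prec(\Psi^2)$.
\item The cases $(k,k_0)=(1,0)$ and $(2,1)$ have $j=1$, and give $O_\prec(\chi\Psi^2/(n\eta))$.
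\item For $k=2$ and $k_0\in\{0,2\}$, each monomial of $\partial^{k_0}(GB)_{ba}$ has, by parity, a factor with one index near $a$ and one near $b$. This gives $n^{-1/2}\Psi\cdot\Psi^{2j}$.
\item For $k\ge3$, the bound $n^{-1}\Psi^{2j}$ suffices.
\end{itemize}
All these bounds are at most $\Upsilon^{j+1}$. \qed

\section{Proof of Lemma \ref{field}}\label{app:field}

\paragraph{(a)} Let $\mathcal I$ be an isonormal Gaussian process on the space of centered square-integrable functions of the innovations. The field $\mathcal I(X_u)$ has covariance $\gamma$. The Hoeffding decomposition splits this space into orthogonal subspaces indexed by the finite nonempty subsets of $\mathbb Z^2$. Let $\mathcal K_u$ be the sum of those for which the lexicographically largest point is $u$.

The spaces $\mathcal K_u$ are the shifts of $\mathcal K_0$. Evaluating $\mathcal I$ on the shifts of an orthonormal basis of $\mathcal K_0$ gives iid sequences $\varepsilon'_u$, and $\mathcal I(X_u)$ is a shift-equivariant function of them. The variable $\mathcal I(\E(X_0|\cF_m))$ depends only on the $\varepsilon'_u$ with $|u|_\infty\le m$. Since $\mathcal I$ is an isometry, \eqref{H} follows.

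\paragraph{(b)} We use \cite[Corollary 3.12 and Remark 3.13]{BvH}. If an $n\times n$ matrix has independent centered entries, bounded by $\sigma_*$ and with variances at most $\sigma^2/n$, then its norm exceeds $C\sigma+t$ with probability at most $2n\exp(-t^2/(C\sigma_*^2))$.

Write $X_0=\sum_{m\ge0}\Delta_m$, with $\Delta_m=\E(X_0|\cF_m)-\E(X_0|\cF_{m-1})$ and $\cF_{-1}$ trivial. The terms $m>r$ are negligible w.h.p. For $m\le r$, split the matrix generated by $\Delta_m$ according to the residues of the two indices modulo $2m+1$. Each of the $(2m+1)^2$ pieces has independent entries. Truncating $\Delta_m$ at $n^{1/4}$ and recentering, we see that each piece has norm at most $C\|\Delta_m\|_2+n^{-1/8}$ w.h.p. The sum of these bounds is $O(1)$.

\paragraph{(c)} We use Gordin's martingale--coboundary decomposition \cite{Gordin}. Let $U$ be the shift with $UX_{k,l}=X_{k-1,l}$. Let $\E_j$ be conditional expectation given the innovations with first coordinate at least $-j$, so that $U\E_j=\E_{j+1}U$.

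Let $Z$ be a complex variable satisfying \eqref{H}, and suppose that the spectral density of the sequence $(U^jZ)$ has a zero. For the corresponding unimodular number $\zeta$ and $T=\zeta U$, Fej\'er's theorem gives $\|\sum_{0\le j<J}T^jZ\|_2^2=o(J)$. Put
\[
Z'=\sum_{j\ge0}\E_0T^jZ-\sum_{j<0}(1-\E_0)T^jZ,\qquad\Delta=\sum_{j\in\mathbb Z}(\E_1-\E_0)T^jZ.
\]
By \eqref{H}, the $j$-th terms are $O(e^{-c|j|})$ in $\mathbb L^2$. By interpolation, they are exponentially small in every $\mathbb L^k$. Telescoping gives $Z=(1-T)Z'+\Delta$. The variables $T^j\Delta$ are orthogonal, so $J\|\Delta\|_2^2=o(J)$ and $\Delta=0$.

Conditional expectations with respect to sets of innovations commute. Hence the $j$-th term of $Z'$ is within $C\min(e^{-c|j|},e^{-c(m-|j|)})$ in $\mathbb L^2$ of an $\cF_m$-measurable variable. So $Z'$ satisfies \eqref{H}.

Passing from $Z$ to $Z'$ removes a double zero from the spectral density. The density of $(U^jX_0)$ is analytic and nonzero, so it has finitely many zeros. After finitely many steps we get $X_0=P(U)Z''$, where $P(0)=1$ and the density of $(U^jZ'')$ has no zero. The original density is even, so $P$ is real, and we may replace $Z''$ by its real part.

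Repeating the argument in the second coordinate gives $Q$ and $Y$. The second marginal of $f_0$ has no zero by construction. Neither has the first, because $f/p\le Cf_0$. \qed

\end{document}
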